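\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\DeclarePairedDelimiter\ket{\lvert}{\rangle}
\DeclarePairedDelimiter\bra{\langle}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newcommand{\proj}[1]{\ket{#1}\!\bra{#1}}
\newcommand{\cO}{\mathcal O}
\newcommand{\Dtr}{\mathrm d_{\mathrm{tr}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mob}{\mathfrak m}
\newcommand{\hH}{\widehat H}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Tr}{Tr}

\title{Leading Constants and Dimension Dependence in the\\
Query Complexity of Ground-State Preparation}
\author{Claude}
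\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the leading constant in the worst-case query complexity of ground-state preparation, and the order of this complexity in every dimension. The input is an $\alpha$-block-encoding of a Hamiltonian, a threshold in a spectral gap of width $\Delta$, and a guiding state of overlap at least $\gamma$. For threshold zero and large dimension, trace-distance error $\eps$ takes exactly
\[
(1+o(1))\,\frac{\alpha}{\gamma\Delta}\arccosh\frac1{\sqrt\eps}
\]
Hamiltonian queries as $\gamma\to0$, uniformly in $\eps$ and $\Delta$. In dimension $N+1$ the complexity is $\Theta\bigl((\alpha/\Delta)(\min\{\sqrt N,\gamma^{-1}\log(1/\eps)\}+\log(1/\eps))\bigr)$. This improves the upper bound of Chen, Gao, Wang, and Zhou when $N=o(\gamma^{-2}\log^2(1/\eps))$ and $\gamma\to0$, and shows that the dimension condition in the lower bound of Somma and de Wolf is necessary. For expected query counts, the coefficient of $(1-\eps)\alpha/(\gamma\Delta)$ lies between $(\pi+2)/4>1.285$ and $1.321$, and it equals $(\pi+2)/4$ when the overlap is known. The results extend to other thresholds. The main new tool implements any circuit with $m$ ground-state reflections using $(2+o(1))m\alpha/\Delta$ queries, by making the delay of a purifier independent of the energy.
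\end{abstract}

\tableofcontents

\section{Introduction}

Many quantum algorithms for chemistry and many-body physics begin by preparing a ground state. The task is intractable without side information, so it is usually studied under two promises: a guiding state overlaps the ground state, and a gap separates the ground energy from the rest of the spectrum.

We use the model of Lin and Tong~\cite{LT20}. An oracle $U_H$ block-encodes $H/\alpha$ on a system of dimension $N+1$. An oracle $U_I$ prepares a state whose overlap with the unique ground state is at least $\gamma$. A known interval of width $\Delta$, centered at $\mu$, separates the ground energy from the excited energies. We write $Q_H,Q_I$ for worst-case query counts and $\mathbb E[q_H],\mathbb E[q_I]$ for expected counts.

Chen, Gao, Wang, and Zhou~\cite{CGWZ26} reach trace-distance error $\eps$ with
\begin{equation}
Q_H=\cO\!\left(\frac{\alpha}{\gamma\Delta}\log\frac1\eps\right)
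\qquad\text{or}\qquad
\mathbb E[q_H]=\cO\!\left(\frac{\alpha}{\gamma\Delta}+\frac\alpha\Delta\log\frac1\eps\right),
\label{eq:old}
\end{equation}
and they prove that the second bound has optimal order. The first matches a lower bound of Somma and de Wolf~\cite{SdW26}, whose instances have dimension of order $\gamma^{-2}\log^2(1/\eps)$. These results do not determine the constant factors, or the worst-case complexity in smaller dimension.

In this paper we settle both questions for worst-case counts. We take $\mu=0$ for this summary. In large dimension, the optimal count is
\begin{equation}
Q_H=(1+o(1))\,\frac{\alpha}{\gamma\Delta}\arccosh\frac1{\sqrt\eps}
\qquad(\gamma\to0).
\label{eq:new1}
\end{equation}
In every dimension, it is
\begin{equation}
Q_H=\Theta\!\left(\frac\alpha\Delta\left[\min\Bigl\{\sqrt N,\frac1\gamma\log\frac1\eps\Bigr\}+\log\frac1\eps\right]\right).
\label{eq:new2}
\end{equation}
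For example, at $\gamma=N^{-1/2}$ and $\eps=e^{-\sqrt N}$, the count falls from order $N\alpha/\Delta$ in~\eqref{eq:old} to order $\sqrt N\alpha/\Delta$. We also find all achievable pairs $(Q_H,Q_I)$ up to constant factors. For expected counts, we obtain the leading constant exactly when the overlap is known. When only a lower bound on the overlap is known, our bounds on that constant differ by less than $3\%$, and we do not close this gap. Table~\ref{tab} collects the comparisons.

\begin{table}[ht]
\centering\small
\caption{Hamiltonian queries in units of $\alpha/\Delta$ for $\mu=0$. Here $\ell=\log(1/\eps)$ and $\beta$ is the true overlap. Explicit constants hold up to a factor $1+o(1)$ for large $N$. The last two rows assume $\ell=o(1/\gamma)$.}
\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}lll@{}}
\toprule
Setting & From~\cite{CGWZ26,SdW26} & This work\\
\midrule
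Worst case, large $N$ & $\Theta(\ell/\gamma)$ & $\arccosh(\eps^{-1/2})/\gamma$\\
Worst case, any $N$ & $\cO(\ell\min\{\sqrt N,1/\gamma\})$ & $\Theta(\min\{\sqrt N,\ell/\gamma\}+\ell)$\\
Worst case, $\beta=\gamma$ & $\cO(\ell/\gamma)$ & $\cO(1/\gamma+\ell)$\\
Expected, $\beta=\gamma$ & $\cO(1/\gamma)$ & $\frac{\pi+2}4(1-\eps)/\gamma$\\
Expected, $\beta\ge\gamma$ & $\Theta(1/\gamma)$ & between $1.285$ and $1.321$ times $(1-\eps)/\gamma$\\
\bottomrule
\end{tabular}
\end{table}

As in~\cite{CGWZ26}, we build ground-state reflections from the purifier of Belovs and Jeffery~\cite{BJ26} and compose them as transducers~\cite{BJY24}. That construction loses constant factors in two places: a preliminary spectral filter, and the conversion of the transducer into a circuit. We remove the first loss by running a modified purifier directly on $U_H$. We remove the second by equalizing the time that different energies spend in the purifier.

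\paragraph{Related work.}
Jeffery, Somma, Witteveen, and de Wolf~\cite{JSWdW26} independently obtained the worst-case bound in~\eqref{eq:old} with access to $e^{iH}$, following work on energy estimation~\cite{JW26}. Later papers treat other gap and energy promises~\cite{Low26}, sparse access~\cite{Pat26}, and degenerate ground spaces~\cite{Bae26}. Optimal constants for the transduction complexity of amplitude amplification, a different measure from the query count of a circuit, appear in~\cite{DLR26}. The improved order of gap dependence near the edge of the spectrum is known from~\cite{TC23}. To our knowledge, \eqref{eq:new1}, \eqref{eq:new2}, and the expected-query constants are new.

The closest work in technique is Low's~\cite{Low26}. It describes transducers by analytic transfer functions, schedules different oracles at different rates, includes sign and threshold filters, and derives logarithmic precision dependence from analytic continuation. Linear combinations of transducer runs of different lengths were used for high precision in~\cite{CGWZ26b,ADSZZ26}. Sections~\ref{sec:networks} and~\ref{sec:precise} are self-contained versions of these methods, and we claim no novelty for the methods. Delay equalization is a standard idea in classical filter design. Our contribution is an equalizer for an unknown Hamiltonian whose own query cost is negligible.

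At the level of ideal reflections, we use fixed-point search~\cite{YLC14}, exact amplitude amplification~\cite{BHMT02}, and a variant of Mizel's damped search~\cite{Miz09}. Our worst-case lower bounds give a sharper analysis of hard instances from~\cite{SdW26,CGWZ26}. The expected-query lower bound extends the angle arguments of~\cite{Zal99,DH09} to random stopping times.

\section{Problem setting and results}

\subsection{Oracle and output model}

The system has basis $\ket0,\dots,\ket N$ with $N\ge1$. The Hamiltonian $H$ has a unique ground state $\ket{\psi_0}$ of energy at most $\mu-\Delta/2$, and all its other eigenvalues are at least $\mu+\Delta/2$. A \emph{valid instance} consists of such an $H$ and unitaries $U_H,U_I$ with
\[
(\bra0\otimes I)U_H(\ket0\otimes I)=\hH:=H/\alpha,\qquad
\ket\phi:=U_I\ket0,\qquad
\beta:=|\langle\psi_0|\phi\rangle|\ge\gamma .
\]
One query is one call to an oracle or to its inverse, with or without a control. In particular, $U_H\oplus U_H^\dagger$ costs two queries. Oracle-independent operations are free, and we make no claims about gate counts.

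Put $P:=\proj{\psi_0}$. An algorithm has \emph{error $\eps$} if its average output $\rho$ satisfies $\Dtr(\rho,P):=\frac12\norm{\rho-P}_1\le\eps$ on every valid instance. It is a \emph{$(\zeta,\eps)$-algorithm} if it reports success with probability at least $1-\zeta$ and has error $\eps$ conditioned on success. The \emph{excited weight} $w=1-\Tr P\rho$ satisfies $w\le\Dtr(\rho,P)\le\sqrt w$. Logarithms are natural.

We assume throughout that
\begin{equation}
0<\gamma\le1/\sqrt2,\qquad 0<\eps\le1/10,\qquad 0<\Delta\le\alpha/8,\qquad |\mu|\le\alpha-\Delta .
\label{eq:ranges}
\end{equation}
The first three ranges are those of~\cite{CGWZ26}. Every valid instance has $|\mu|\le\alpha-\Delta/2$, so halving $\Delta$ always arranges the fourth.

Define angles $\tau\pm g\in[-\pi/2,\pi/2]$ and the parameter $\kappa$ by
\[
x_\pm:=\frac{\mu\pm\Delta/2}{\alpha}=\sin(\tau\pm g),\qquad \kappa:=\frac1{\sin g}.
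\]
We have $\Delta=2\alpha\cos\tau\sin g$, $\cos\tau\ge\sin g$, and $4(\alpha^2-\mu^2)/\Delta^2=\kappa^2+\tan^2\tau$. Therefore
\[
4\le\kappa\le\frac{2\alpha}\Delta,\qquad
\kappa=\Theta\!\left(\frac{\sqrt{\alpha^2-\mu^2}}{\Delta}\right),\qquad
\kappa=\frac{2\alpha}\Delta\ \text{ if }\mu=0 .
\]

\subsection{Main results}

The first theorem identifies the leading constant for worst-case counts.

\begin{theorem}[Worst-case query complexity]
\label{thm:worst}
For each $0<\eta\le1/5$ there is $\gamma_0>0$, depending only on $\eta$, such that the following holds for $\gamma\le\gamma_0$. Put
\[
Q_*:=\frac{\kappa}{2\gamma}\arccosh\frac1{\sqrt\eps}.
\]
There is an algorithm with error $\eps$, $Q_H\le(1+\eta)Q_*$, and $Q_I=\cO_\eta(\gamma^{-1}\log(1/\eps))$. Conversely, if $N\ge4\log^2(1/\eps)/(\eta\gamma^2)$, every algorithm with error $\eps$ has $Q_H\ge(1-\eta)Q_*$, however often it calls $U_I$.
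\end{theorem}

The second theorem concerns expected counts. Put $c_*:=(\pi+2)/4$.

\begin{theorem}[Expected query complexity]
\label{thm:expected}
For each $\eta>0$ there is $\gamma_0>0$, depending only on $\eta$, such that the following holds for $\gamma\le\gamma_0$. There is an algorithm with error $\eps$ and
\[
\mathbb E[q_H]\le(c+\eta)(1-\eps)\frac\kappa{2\gamma}+\cO_\eta\!\left(\kappa\log\frac1\eps\right),
\qquad \mathbb E[q_I]=\cO_\eta(1/\gamma),
\]
where $c=1.321$. Under the promise $\beta=\gamma$, one can take $c=c_*$. Conversely, if $N\ge\gamma^{-2}$, every algorithm with error $\eps$ has $\mathbb E[q_H]\ge(c_*-\eta)(1-\eps)\kappa/(2\gamma)$ on some instance. This holds even under the promise $\beta=\gamma$ and with unlimited calls to $U_I$.
\end{theorem}

The remaining theorems hold with absolute constants for all $N\ge1$ and all parameters in~\eqref{eq:ranges}.

\begin{theorem}[Query tradeoff in every dimension]
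\label{thm:region}
Let $\eps\le\zeta\le1/10$. There are $(\zeta,\eps)$-algorithms with
\begin{align*}
\text{\rm(A)}\quad&Q_H=\cO\!\left(\frac\kappa\gamma\log\frac1\zeta+\kappa\log\frac1\eps\right),&&Q_I=\cO\!\left(\frac1\gamma\log\frac1\zeta\right);\\
\text{\rm(B)}\quad&Q_H=\cO\!\left(\kappa\sqrt N+\kappa\log\frac1\eps\right),&&Q_I=0 .
\end{align*}
Algorithm {\rm(B)} never reports failure. Conversely, every $(\zeta,\eps)$-algorithm satisfies, with $\Omega$ in place of $\cO$, either both bounds in {\rm(A)} or the bound on $Q_H$ in {\rm(B)}.
\end{theorem}

With $\alpha/\Delta$ in place of $\kappa$, the upper bound (A) is due to~\cite{CGWZ26}; see also~\cite{JSWdW26}. An $(\eps/2,\eps/2)$-algorithm has error $\eps$, and an algorithm with error $\eps$ is an $(\eps,\eps)$-algorithm. Hence Theorem~\ref{thm:region} implies~\eqref{eq:new2}.

If the overlap is known, the additive bound that~\eqref{eq:old} gives in expectation can be met on every run.

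\begin{theorem}[Known overlap]
\label{thm:known}
If $\beta$ is known, there is a unitary circuit with $Q_H=\cO(\kappa/\beta+\kappa\log(1/\eps))$ and $Q_I=\cO(1/\beta)$ whose output is, up to a phase, within Euclidean distance $\eps$ of $\ket0\ket{\psi_0}$.
\end{theorem}

Section~\ref{sec:algorithms} proves the upper bounds and Section~\ref{sec:lower} the lower bounds.

\section{Algorithm overview}

\subsection{Ideal circuits}

Given the \emph{phase gates} $R_\lambda:=e^{i\lambda P}$, ground-state preparation reduces to amplitude amplification. An \emph{ideal circuit of size $m\ge1$} is a unitary circuit made of $m$ phase gates, at most $3m$ calls to $U_I^{\pm1}$, and oracle-independent gates. Any of these may be controlled, and there may be several system registers. A query circuit \emph{implements} a unitary $\mathcal C$ with error $\eps$ if, for every unit vector $\xi$, it maps $\ket0\xi$ to within Euclidean distance $\eps$ of $\ket0\,\mathcal C\xi$.

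We implement ideal circuits in two ways. Proposition~\ref{prop:sharp} gives small constant error with $(1+o(1))\kappa m$ Hamiltonian queries. Proposition~\ref{prop:precise} gives error $\eps$ with $\cO(\kappa(m+\log(1/\eps)))$ queries.

\subsection{Equalizing the delay}

A transducer that is run repeatedly acts as a linear filter. A vector fed in at one step leaves over later steps, and the response is a power series $F(z)$ whose value at $z=1$ is the desired unitary. A step costs one query, however many filters are connected in series. The query count is therefore the duration of the input pulse plus the time the pulse takes to pass through.

Our filter for $R_\lambda$ delays an eigenvector by at most $\kappa$ steps, but the delay depends on the energy. After $m$ gates, the state may be spread over about $\kappa m$ steps. The usual remedy is a pulse much longer than this spread, which multiplies the cost. We instead follow each gate by a filter that implements the identity and brings every delay up to nearly $\kappa$. A pulse of duration $o(\kappa m)$ then passes through intact.

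The added filter must probe the energy, and this takes many more than $\kappa$ queries. We do it only on a branch of small weight, and we hold that branch for a proportionally longer time. The mean delay is then the one we want, and the probing contributes almost nothing to it.

\subsection{Final filtering}

For Theorems~\ref{thm:worst} and~\ref{thm:expected}, the first implementation produces candidate states and the second tests them to high accuracy. For algorithm (B), a maximally entangled state has ground-space amplitude exactly $(N+1)^{-1/2}$. Ideal amplitude amplification from this state never fails, so the precision enters only through the additive term in Proposition~\ref{prop:precise}.

\section{Preliminaries}

We write $X,Z$ for the Pauli matrices.

\subsection{The angular gap}

\begin{lemma}
\label{lem:angles}
Put $c_\pm:=\cos(\tau\pm g)$ and $\nu:=\sin\tau/\cos g$. Then $x_-<\nu<x_+$,
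\begin{equation}
\frac{\sqrt{1-\nu^2}}{|x_\pm-\nu|}=\kappa\sqrt{\frac{c_\mp}{c_\pm}},\qquad
\frac1{\sqrt3}\le\frac{c_+}{c_-}\le\sqrt3,\qquad
|\tau|+\frac{3g}2\le\frac\pi2 .
\label{eq:edges}
\end{equation}
For $x\in[-1,x_-]\cup[x_+,1]$,
\begin{equation}
\frac{\sqrt{1-\nu^2}}{|x-\nu|}\le2\kappa,\qquad
\frac1{|x-\nu|}\le2\kappa^2,\qquad
\frac{\sqrt{1-x^2}}{|x-\nu|}\le4\kappa .
\label{eq:bulk}
\end{equation}
\end{lemma}

\begin{proof}
The addition formulas give $x_\pm-\nu=\pm c_\pm\tan g$ and $1-\nu^2=c_+c_-/\cos^2g$, which proves the identity. By~\eqref{eq:ranges}, $1-|x_\pm|\ge(x_+-x_-)/2$. Hence $(1-x_-)/(1-x_+)$ and $(1+x_+)/(1+x_-)$ lie in $[1,3]$, and $c_+^2/c_-^2\in[1/3,3]$.

Since $c_++c_-=2\cos\tau\cos g\ge2\sin g\cos g$ and $\sin g\le1/4$, we obtain $c_\pm\ge0.7\sin g\cos g\ge g/2$. Thus $\pi/2-|\tau|-g\ge\min c_\pm\ge g/2$ and $|x_\pm-\nu|\ge0.7/\kappa^2$. This proves~\eqref{eq:edges} and the first two bounds in~\eqref{eq:bulk}. The third follows from these and $1-x^2\le1-\nu^2+2|x-\nu|$.
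\end{proof}

\subsection{Polynomial transformations and amplitude amplification}

\begin{lemma}[{\cite[Theorem~56 of the arXiv version]{GSLW19}}]
\label{lem:qsvt}
If $q$ is a real polynomial of degree $d$ with $|q|\le1/2$ on $[-1,1]$, then $q(\hH)$ is the all-zero block of a circuit with $\cO(d)$ Hamiltonian queries.
\end{lemma}

\begin{lemma}[\cite{YLC14,BHMT02}]
\label{lem:aa}
Let $\Pi$ be a projector and $\ket\chi$ a unit vector with $\norm{\Pi\ket\chi}=b>0$. Apply to $\ket\chi$ a sequence of iterations of the form $e^{i\lambda'\proj\chi}e^{i\lambda\Pi}$.
\begin{enumerate}
\item[(a)] For each $m$ and $\gamma$ there are phases for which, whenever $b\ge\gamma$, the weight outside the range of $\Pi$ after $m$ iterations is at most $\sech^2((2m+1)\artanh\gamma)\le\sech^2(2m\gamma)$.
\item[(b)] There are phases, depending only on $b$, for which $\cO(1/b)$ iterations produce $\Pi\ket\chi/b$ up to a phase.
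\end{enumerate}
\end{lemma}

\subsection{Transducers and transfer functions}
\label{sec:networks}

Time runs in \emph{ticks} $t=0,1,2,\dots$. Fix integers $h,L\ge1$. At tick $jh$, the oracle $U_H$ is available if $j$ is even, and $U_H^\dagger$ is available if $j$ is odd. At multiples of $L$, both $U_I$ and $U_I^\dagger$ are available.

\begin{definition}
A \emph{network} has finite-dimensional input, output, and private spaces $\mathcal H,\mathcal H',\mathcal L$. It maps inputs $\xi_t\in\mathcal H$ to outputs $y_t\in\mathcal H'$ by
\[
v_0=0,\qquad y_t\oplus v_{t+1}=S_t(\xi_t\oplus O_tv_t).
\]
Here $S_t$ is an oracle-independent contraction. In an oracle-independent decomposition of $\mathcal L$, the unitary $O_t$ is a direct sum of an identity and copies of oracles available at tick $t$.

An instance-dependent series $F(z)=\sum_kF_kz^k$ is \emph{realizable} if, for each $K$, some network satisfies $y_t=\sum_{k\le t}F_k\xi_{t-k}$ for all $t\le K$, all inputs, and all valid instances. We denote the map $(\xi_0,\dots,\xi_K)\mapsto(y_0,\dots,y_K)$ by $\mathcal T_K(F)$.
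\end{definition}

For $|a|\le1$, put
\[
\mob_a(w):=\frac{a+w}{1+\bar aw},\qquad
M_a:=\begin{pmatrix}a&\sqrt{1-|a|^2}\\ \sqrt{1-|a|^2}&-\bar a\end{pmatrix}.
\]

\begin{lemma}[Realizable series]
\label{lem:networks}
\leavevmode
\begin{enumerate}
\item[(a)] If $F$ is realizable, then $\mathcal T_K(F)$ is a block of a unitary circuit with $Q_H\le K/h$ and $Q_I\le2K/L$. Moreover, $\norm{F(z)}\le1$ for $|z|<1$.
\item[(b)] Oracle-independent contractions, $zI$, $z^{2h}U_H^{\pm1}$, and $z^LU_I^{\pm1}$ are realizable.
\item[(c)] Realizable series are closed under products, direct sums, convex combinations, and, when $\mathcal H=\mathcal H'$, the maps $F\mapsto\mob_a(F)$ with $|a|<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Store the inputs, the outputs, and the private vector in orthogonal subspaces. At tick $t$, apply $O_t$ and then a unitary dilation of $S_t$ that uses a fresh orthogonal summand. A direct sum of copies of one oracle and an identity costs one controlled call, and no call is needed at tick $0$. Since every $\mathcal T_K(F)$ is a contraction, multiplication by $F$ is a contraction on the Hardy space $H^2$. This is equivalent to the bound on $F(z)$.

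(b) Use a shift register of length $2h$, and apply $U_H$ to all its cells whenever $U_H$ is available. Each input receives $U_H$ exactly once before leaving. The other cases are similar.

(c) Connect networks in series for products and in parallel for direct sums. A convex combination is a compression of a direct sum.

For $\mob_a(F)$, call the input and output of the given network $\xi_t'$ and $y_t'$, and impose $(y_t,\xi_t')^{\mathsf T}=M_a(\xi_t,y_t')^{\mathsf T}$. These equations determine $\xi_t'$, since $|a|<1$ and the input--output block of $S_t$ is a contraction. The resulting map $\xi_t\oplus O_tv_t\mapsto y_t\oplus v_{t+1}$ is oracle-independent, and it is a contraction because $M_a$ is unitary. Its series is $a+(1-|a|^2)F(I+\bar aF)^{-1}=\mob_a(F)$.
\end{proof}

\subsection{The Green function of an interval}
\label{sec:green}

Let $G(w):=\log|w+\sqrt{w^2-1}|$, with the branch chosen so that $G\ge0$. This function is continuous and subharmonic on $\mathbb C$, zero on $[-1,1]$, and harmonic elsewhere. It satisfies $G(\cos\theta)=|\operatorname{Im}\theta|$ and $G(w)\le\log(2|w|+1)$, and it equals $\arccosh|w|$ for real $|w|\ge1$. Its level sets are ellipses centered at zero, so $G(cw)\ge G(w)$ for $c\ge1$.

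\section{Ground-state phase gates}

\subsection{A purifier with a shifted threshold}

The following network adapts the half-line walk of~\cite{BJ26}. We make its links partially reflecting, which moves the threshold to $\nu$ without rescaling $H$.

Let $f(z,x)$ be the power series in $z$ determined by
\begin{equation}
f=z\,\mob_x\bigl(z\,\mob_{-\nu}(f)\bigr),\qquad f(0,x)=0 .
\label{eq:fixed}
\end{equation}
It exists and is unique, because the right side sends series that agree modulo $z^k$ to series that agree modulo $z^{k+2}$.

\begin{lemma}[Purifier]
\label{lem:chain}
The series $f(z^h,\hH)$ is realizable.
\end{lemma}

\begin{proof}
First let $h=1$, and write $U_t$ for the Hamiltonian oracle available at tick $t$. The private space consists of cells $0,\dots,K$, each a copy of the space on which $U_H$ acts. Let $\Pi=\proj0\otimes I$. The \emph{left half} of cell $j$ is the range of $\Pi$ for even $j$ and the range of $I-\Pi$ for odd $j$. The \emph{right half} is its complement. Thus the right half of cell $j$ and the left half of cell $j+1$ are copies of the same space.

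The operator $O_t$ applies $U_t$ to every cell. The operator $S_t$ multiplies cell $j$ by $(-1)^j$. It then outputs the left half of cell $0$ and replaces it by the input, applies $M_{-\nu}$ to each pair (right half of $j$, left half of $j+1$), and erases the right half of cell $K$.

Fix an eigenvector $\ket\psi$ of $\hH$ with eigenvalue $x$. Put $e=\ket0\ket\psi$ and $x'=\sqrt{1-x^2}$. Both $U_H$ and $U_H^\dagger$ block-encode $\hH$, so $U_te=xe+x'e_{t+1}$ with $\Pi e_{t+1}=0$. Take $e_t=0$ if $x'=0$. Since $U_t=U_{t-1}^\dagger$, we also have $U_te_t=x'e-xe_{t+1}$. For inputs proportional to $\ket\psi$, each cell therefore lies in the span of $e$ and $e_t$ just before tick $t$.

Let $l_j,r_j$ be the generating series of the amplitudes written into the two halves of cell $j$. Let $l_j',r_j'$ be those of the amplitudes read after the query and the sign. Then
\[
\binom{l_j'}{r_j'}=z\begin{pmatrix}x&(-1)^jx'\\(-1)^jx'&-x\end{pmatrix}\binom{l_j}{r_j},
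\qquad
\binom{r_j}{l_{j+1}}=M_{-\nu}\binom{r_j'}{l_{j+1}'} .
\]
If $r_j=wr_j'$, the first equation gives $l_j'=f_jl_j$ with
\[
f_j=zx+\frac{z^2(1-x^2)w}{1+zxw}=z\,\mob_x(zw).
\]
Here $w=0$ for $j=K$, and the second equation gives $w=\mob_{-\nu}(f_{j+1})$ for $j<K$. The response $f_0$ is thus a $K$-fold iterate of the map in~\eqref{eq:fixed}, and it agrees with $f$ through order $K$.

For general $h$, use $h$ copies of the cells. Apply $S_t$ only to copy $t\bmod h$, and apply each available Hamiltonian oracle to all copies. Each copy receives exactly one query between successive uses, and these queries alternate between $U_H$ and $U_H^\dagger$. The same calculation applies with $z^h$ in place of $z$.
\end{proof}

\subsection{Phase gates with delay at most \texorpdfstring{$\kappa$}{kappa}}

Define the continuous function $d_\lambda\colon[-1,1]\to[0,1]$ by
\[
d_\lambda(x):=|\sin(\lambda/2)|\cdot
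\begin{cases}
(x_--\nu)/(x-\nu),&x\le x_-,\\
1,&x_-<x<x_+,\\
(x_+-\nu)/(x-\nu),&x\ge x_+ .
\end{cases}
\]

\begin{lemma}[Analytic phase gate]
\label{lem:gate}
There are absolute constants $0<c_0<1$ and $C_0$ with the following property. For each real $\lambda$ there is a realizable $F_\lambda$ such that $s\mapsto F_\lambda(e^{-s/h})$ continues analytically to $|s|\le c_0/\kappa$, where it satisfies
\[
\norm[\big]{F_\lambda(e^{-s/h})-R_\lambda\bigl(I-s\kappa\,d_\lambda(\hH)\bigr)}\le C_0\kappa^2|s|^2 .
\]
\end{lemma}

\begin{proof}
Take $F_\lambda=I$ if $\lambda\in2\pi\mathbb Z$. Otherwise we may assume $0<\lambda<2\pi$. Choose $b,b'\in(-1,1)$ and $\chi\in(-\pi/4,\pi/4)$ with
\[
\frac{2b}{1+b^2}=-\nu,\qquad \frac{1-b'}{1+b'}=\sqrt{\frac{c_+}{c_-}},\qquad \lambda=\pi-4\chi .
\]
By Lemmas~\ref{lem:networks} and~\ref{lem:chain}, the following series is realizable:
\[
F_\lambda(z):=e^{-2i\chi}\,(\mob_{i\tan\chi}\circ\mob_{b'}\circ\mob_b)\bigl(f(z^h,\hH)\bigr).
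\]

\emph{Closed form.}
Fix an eigenvalue $x$ of $\hH$, and put $w=\mob_b(f(e^{-s},x))$. Since $\mob_b\circ\mob_b=\mob_{-\nu}$, equation~\eqref{eq:fixed} says that $w$ is fixed by the linear fractional map with matrix
\begin{multline*}
\frac{(I+bX)(\cosh s\,I+xX-\sinh s\,Z)(I+bX)}{1+b^2}\\
=(\cosh s-\nu x)I+(x-\nu\cosh s)X-\sqrt{1-\nu^2}\sinh s\,Z .
\end{multline*}
Hence $(x-\nu\cosh s)(w^2-1)+2w\sqrt{1-\nu^2}\sinh s=0$. For small $s>0$, the bound $|w|\le1$ selects the root
\begin{equation}
w=\sigma\bigl(\sqrt{1+u^2}-u\bigr),\qquad
u=\frac{\sqrt{1-\nu^2}\,\sinh s}{\sigma(x-\nu\cosh s)},\qquad
\sigma=\operatorname{sgn}(x-\nu).
\label{eq:closed}
\end{equation}

\emph{Continuation.}
For complex $|s|\le1/(20\kappa)$, the bounds~\eqref{eq:bulk} give $|\cosh s-1|\le|x-\nu|/200$ and then $|u|\le3\kappa|s|$. So~\eqref{eq:closed} is analytic there, and $|w-\sigma|\le6\kappa|s|$. By~\eqref{eq:edges}, $|b'|<1/7$. Any pole of $\mob_{i\tan\chi}$ lies on the imaginary axis. Thus $\mob_{i\tan\chi}\circ\mob_{b'}$ is analytic and uniformly bounded on discs of an absolute radius about $\pm1$. For a small absolute $c_0$, it follows that $F_\lambda(e^{-s/h})$ is analytic and uniformly bounded for $|s|\le2c_0/\kappa$. Cauchy's estimates bound its second-order remainder as claimed.

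\emph{First-order term.}
From~\eqref{eq:closed}, $w=\sigma(1-s\sqrt{1-\nu^2}/|x-\nu|+\cdots)$. The map $\mob_{b'}$ fixes $\pm1$ and multiplies the relative first-order term there by $\sqrt{c_\pm/c_\mp}$. The map $e^{-2i\chi}\mob_{i\tan\chi}$ sends $1$ to $1$ and $-1$ to $e^{i\lambda}$. At both points it multiplies the relative first-order term by $\cos2\chi=\sin(\lambda/2)$. By~\eqref{eq:edges}, the resulting term is $-s\kappa d_\lambda(x)$. Finally, $\sigma=-1$ exactly for the ground state.
\end{proof}

\subsection{Phase gates with constant delay}

\begin{lemma}[Delay equalization]
\label{lem:equal}
For each $0<\eta<1$ and real $\lambda$ there is a realizable $F_\lambda^\eta$ such that, for real $|\omega|\le c_0/\kappa$,
\[
\norm[\big]{F^\eta_\lambda(e^{i\omega/h})-e^{i\kappa\omega}R_\lambda}\le\eta\kappa|\omega|+\cO_\eta(\kappa^2\omega^2).
\]
\end{lemma}

\begin{proof}
By the last bound in~\eqref{eq:bulk}, $\theta\mapsto d_\lambda(\cos\theta)$ is $4\kappa$-Lipschitz. Hence $\frac14\sqrt{1-d_\lambda(\cos\theta)}$ varies by at most $\frac12\sqrt{\kappa/d}$ on intervals of length $1/d$. By Jackson's theorem, a cosine polynomial of degree $d$ approximates it uniformly to within $\cO(\sqrt{\kappa/d})$. There is therefore a real polynomial $q$ of degree $\cO(\kappa/\eta^2)$ with
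\[
|q|\le1/2,\qquad |16q^2+d_\lambda-1|\le\eta/2\qquad\text{on }[-1,1].
\]
Let $V$ be the circuit of Lemma~\ref{lem:qsvt} for $q$. It makes $D=\cO(\kappa/\eta^2)$ queries. Let $\Pi$ project onto its all-zero ancilla state, and put
\[
n:=\lceil128\max\{D,\kappa\}/\eta\rceil,\qquad p:=16\kappa/n\le1 .
\]
By Lemma~\ref{lem:networks}, $z^{4hD}V^\dagger(I-\Pi+z^{hn}\Pi)V$ is realizable. Taking its all-zero block and mixing with the identity shows that
\[
E(z):=(1-p)I+p\,z^{4hD}\bigl(I+(z^{hn}-1)\,q(\hH)^2\bigr)
\]
is realizable. Since $D$ and $n$ are $\cO_\eta(\kappa)$,
\[
E(e^{i\omega/h})=I+i\omega\bigl(4pD+16\kappa\,q(\hH)^2\bigr)+\cO_\eta(\kappa^2\omega^2).
\]
Set $F_\lambda^\eta:=F_\lambda E$. Lemma~\ref{lem:gate} with $s=-i\omega$ gives
\[
F^\eta_\lambda(e^{i\omega/h})=R_\lambda\Bigl(I+i\kappa\omega\bigl[d_\lambda(\hH)+16q(\hH)^2+4pD/\kappa\bigr]\Bigr)+\cO_\eta(\kappa^2\omega^2).
\]
The bracket is within $\eta$ of $I$, because $4pD/\kappa=64D/n\le\eta/2$.
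\end{proof}

The direct sums $I\oplus F_\lambda$ and $F_0^\eta\oplus F_\lambda^\eta$ give the corresponding statements for controlled phase gates. Tensoring with the identity on other registers is also a direct sum.

\section{Implementing ideal circuits}

We use the following fact twice. If the all-zero block of a unitary circuit is within $e$ of a unitary $\mathcal C$, the circuit implements $\mathcal C$ with error $\sqrt{2e}$. Indeed, the inner product of the actual and intended outputs has real part at least $1-e$.

\subsection{The optimal number of queries per gate}

\begin{proposition}
\label{prop:sharp}
For each $\eta>0$ there is $m_0$, depending only on $\eta$, such that every ideal circuit $\mathcal C$ of size $m\ge m_0$ can be implemented with error $\eta$ using $Q_H\le(1+\eta)\kappa m$ and $Q_I=\cO_\eta(m)$.
\end{proposition}

\begin{proof}
Take an integer $h\ge2$, and put $\delta=1/h$ and $L=\lceil\kappa\rceil$. In $\mathcal C$, replace each phase gate by the series of Lemma~\ref{lem:equal} with accuracy $\delta^3$. Multiply each of the $m_I\le3m$ state-preparation gates by $z^L$. The product $\Phi(z)$ is realizable.

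Put $D=\lceil h\kappa m\rceil+m_IL$ and $\omega_0=1/(\delta^2\kappa m)$. Let $m$ be large in terms of $\delta$, so that in particular $\omega_0\le c_0/\kappa$. For $|\omega|\le\omega_0$, all factors of $\Phi(e^{i\omega/h})$ are contractions. Replacing them one at a time gives
\begin{equation}
\norm[\big]{\Phi(e^{i\omega/h})-e^{iD\omega/h}\mathcal C}
\le m\bigl(\delta^3\kappa\omega_0+\cO_\delta(\kappa^2\omega_0^2)\bigr)+\omega_0
\le\delta+\cO_\delta(1/m)\le2\delta .
\label{eq:flat}
\end{equation}

Spread the unit input vector $\xi$ uniformly over the first $\ell=\lceil\kappa m\rceil$ ticks. Its generating series is $a(z)\xi$, where $a(z)=\ell^{-1/2}\sum_{t<\ell}z^t$. For $|\theta|\le\pi$ we have $|a(e^{i\theta})|^2\le\pi^2/(\ell\theta^2)$. The frequencies $|\theta|>\omega_0/h$ therefore carry weight at most $\pi h/(\ell\omega_0)\le\pi\delta$. By Parseval's identity, \eqref{eq:flat}, and $\norm\Phi\le1$,
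\[
\norm[\big]{(\Phi-z^D\mathcal C)\,a\,\xi}_{H^2}^2\le4\delta^2+4\pi\delta\le16\delta .
\]
With $K=D+\ell$, the output of $\mathcal T_K(\Phi)$ is thus within $4\sqrt\delta$ of $\mathcal C\xi$ spread uniformly over ticks $D,\dots,D+\ell-1$. An oracle-independent unitary undoes this spreading.

Lemma~\ref{lem:networks}(a) now gives an implementation with error $(8\sqrt\delta)^{1/2}$ and
\[
Q_H\le K/h\le\kappa m+\delta(1+3mL+\ell)\le(1+9\delta)\kappa m,\qquad Q_I\le2K/L=\cO(m/\delta).
\]
Choose $h$ large in terms of $\eta$.
\end{proof}

\subsection{Additive dependence on the precision}
\label{sec:precise}

\begin{lemma}
\label{lem:contour}
Let $h=1$, $0<r\le1/2$, and $M\ge0$. Let $\Phi$ be realizable. Suppose that on every valid instance $\Phi$ continues analytically to a neighborhood of the disc $|z-1|\le r$, has norm at most $e^M$ on that disc, and is unitary at $z=1$. Then $\Phi(1)$ can be implemented with error $\eps$ using $Q_H=\cO(K)$ and $Q_I=\cO(K/L)$, where $K=\cO((M+\log(1/\eps))/r)$.
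\end{lemma}

\begin{proof}
For $j\ge0$, put
\[
B_j:=\sum_{k<j}(j-k)\Phi_k=\operatorname*{Res}_{z=0}\frac{\Phi(z)z^{-j}}{(1-z)^2}.
\]
For $1\le j\le K$, the operator $B_j/j$ is the block of $\mathcal T_K(\Phi)$ between uniform superpositions over the first $j$ ticks.

Let $n=\lceil9/r\rceil$, let $p\ge1$ be an integer, and put $T=2pn$ and $K=3pn$. Let $Y$ be a sum of $p$ independent uniform elements of $\{0,\dots,n-1\}$. Then $B:=\mathbb E[B_{Y+T}-B_Y]/T$ is the residue at $0$ of
\[
\Phi(z)\,u(z)^p\,\frac{z^{-T}-1}{T(1-z)^2},\qquad u(z):=\frac{1-z^{-n}}{n(1-z^{-1})}.
\]
The residue of this function at $1$ is $-\Phi(1)$.

Integrate it around the boundary of $\{|z|\le\varrho\}\cup\{|z-1|\le r\}$ and let $\varrho\uparrow1$. On the limiting contour, $1\le|z|\le3/2$ and $|z-1|\ge r$. Hence $|u|\le3/(nr)\le1/3$ and $|z^{-T}-1|\le2$. The integral of $|1-z|^{-2}$ along this contour is at most $(2\pi+2)/r$. Since $Tr\ge18$,
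\[
\norm{B-\Phi(1)}\le e^M3^{-p}.
\]

The operator $B$ is a linear combination of the blocks $B_j/j$ with total absolute weight at most $\mathbb E[2Y+T]/T\le3/2$. A linear combination of unitaries, with $j$ in superposition, therefore has block $B/2$ and uses the circuit for $\mathcal T_K(\Phi)$ once. One round of oblivious amplitude amplification~\cite{BCCKS15} uses this circuit or its inverse three times and has block $\frac32B-\frac12BB^\dagger B$. For $e^M3^{-p}\le1$, this block is within $\cO(e^M3^{-p})$ of $\Phi(1)$. Choose $p=\cO(M+\log(1/\eps))$ to make the distance at most $\eps^2/2$.
\end{proof}

\begin{proposition}
\label{prop:precise}
Every ideal circuit of size $m$ can be implemented with error $\eps$ using $Q_H=\cO(\kappa(m+\log(1/\eps)))$ and $Q_I=\cO(m)$. If the ideal circuit does not call $U_I^{\pm1}$, then $Q_I=0$.
\end{proposition}

\begin{proof}
Put $h=1$, $L=\lceil\kappa(1+m^{-1}\log(1/\eps))\rceil$, and $r=c_0/(4\kappa)$. Replace each phase gate by the series of Lemma~\ref{lem:gate}, and multiply each state-preparation gate by $z^L$. The product $\Phi$ is realizable, and $\Phi(1)$ is the ideal circuit.

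For $|z-1|\le r$ we have $|\log z|\le2r$. Each phase-gate factor thus has norm $\cO(1)$, and $|z^L|\le e^{Lr}$. Lemma~\ref{lem:contour} applies with $M=\cO(m+mLr)=\cO(m+\log(1/\eps))$. It gives $K=\cO(\kappa(m+\log(1/\eps)))$ and $K/L=\cO(m)$. The phase-gate networks never use $U_I$.
\end{proof}

\section{Amplification and final filtering}
\label{sec:algorithms}

A controlled $R_\pi$ between two Hadamard gates records the outcome of the measurement $\{P,I-P\}$ in a qubit. We call this ideal circuit of size one the \emph{ground-state test}.

\subsection{Known overlap and arbitrary dimension}

\begin{proof}[Proof of Theorem~\ref{thm:known}]
Lemma~\ref{lem:aa}(b) gives an ideal circuit of size $\cO(1/\beta)$ that prepares $\ket{\psi_0}$ exactly. Apply Proposition~\ref{prop:precise}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:region}]
For (B), we start from $\ket\chi=(N+1)^{-1/2}\sum_j\ket j\ket j$, as in~\cite{CGWZ26}. On every instance, $\norm{(P\otimes I)\ket\chi}=(N+1)^{-1/2}$. Lemma~\ref{lem:aa}(b) gives an ideal circuit of size $\cO(\sqrt N)$, with no calls to $U_I$, that leaves exactly $\ket{\psi_0}$ in the first register. Apply Proposition~\ref{prop:precise}.

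For (A), use Lemma~\ref{lem:aa}(a) with $m=\lceil\log(8/\zeta)/(4\gamma)\rceil$, and set the flag by a ground-state test. This ideal circuit fails with probability at most $4e^{-4m\gamma}\le\zeta/2$. Implement it with error $\eps/4$ by Proposition~\ref{prop:precise}. The failure probability is then at most $\zeta$. The successful branch has unnormalized excited weight at most $\eps^2/16$, so the conditional error is at most $\eps$. We note for later use that this bound on the weight also holds when $\beta<\gamma$.
\end{proof}

\subsection{The worst-case constant}

Put $\Lambda:=\arccosh(\eps^{-1/2})$. For $\eps\le1/10$,
\begin{equation}
\max\{1.8,\tfrac12\log(1/\eps)\}\le\Lambda\le\log(1/\eps).
\label{eq:Lambda}
\end{equation}
For $v^2\ge8$, the derivative of $\arccosh v$ with respect to $\log v$ is less than $1.1$.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:worst}]
Fix $0<\delta\le1/5$, and put
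\[
r=\lceil\delta\log(1/\eps)\rceil,\quad
p=(1-\delta)^2\eps^{1/r},\quad
m=\left\lceil\frac{\arccosh(p^{-1/2})}{2\gamma}\right\rceil,\quad
\delta'=\delta(1-\delta)e^{-1/\delta}.
\]
The algorithm has two steps.
\begin{enumerate}
\item Prepare $r$ independent candidates. For each one, implement the $m$ iterations of Lemma~\ref{lem:aa}(a) by Proposition~\ref{prop:sharp} with parameter $\delta'$.
\item Consider the ideal circuit of size $r$ that tests every candidate and swaps the first accepted one into the output register. Implement it with error $\delta\eps$ by Proposition~\ref{prop:precise}.
\end{enumerate}
Since $p\le(1-\delta)^2$, we have $m\ge m_0(\delta')$ once $\gamma$ is small in terms of $\delta$ alone.

\emph{Error.}
Because $\eps^{1/r}\ge e^{-1/\delta}$, each candidate has excited weight at most $p+\delta'\le(1-\delta)\eps^{1/r}$. The ideal second step outputs exactly $\ket{\psi_0}$ unless all its tests reject. This has probability at most $(1-\delta)\eps$. The total error is at most $\eps$.

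\emph{Query count.}
If $r=1$, then $\arccosh(p^{-1/2})\le\Lambda+2\delta$. If $r\ge2$, then $r\le2\delta\log(1/\eps)\le4\delta\Lambda$, and $\arccosh v\le\log2v$ gives
\[
r\arccosh(p^{-1/2})\le\frac12\log\frac1\eps+r\log\frac2{1-\delta}\le\Lambda+r .
\]
In both cases $rm\le(1+4\delta)\Lambda/(2\gamma)+r$. Hence
\[
Q_H\le(1+\delta)\kappa rm+\cO\!\left(\kappa r+\kappa\log\frac1{\delta\eps}\right)
\le\bigl((1+\delta)(1+4\delta)+\cO_\delta(\gamma)\bigr)Q_* ,
\]
and $Q_I=\cO_\delta(rm)$. Choose $\delta$, and then $\gamma_0$, small in terms of $\eta$.
\end{proof}

\subsection{The expected constant}

We rotate toward the ground state for a while and then continue under weak measurement. The next lemma describes the continuous limit of this process.

\begin{lemma}[Damped rotation]
\label{lem:ode}
For $\omega,k>0$ and $t_0\ge0$, let $a'=-\omega b$ and $b'=\omega a-kb$, with $a(0)=\cos\omega t_0$ and $b(0)=\sin\omega t_0$. Put $C(\omega):=t_0+\int_0^\infty(a^2+b^2)\,dt$. If $(t_0,k)=(\pi/4,2)$, then $C(1)=c_*$. If $(t_0,k)=(1/2,8/5)$, then $C(\omega)<1.321$ for all $\omega\ge1$.
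\end{lemma}

\begin{proof}
The system has negative trace and positive determinant, so its solutions decay. The derivative of $(a^2+b^2)/k+ka^2/(2\omega^2)-ab/\omega$ is $-(a^2+b^2)$. Therefore
\[
C(\omega)=t_0+\frac1k+\frac{k\cos^2\omega t_0}{2\omega^2}-\frac{\sin2\omega t_0}{2\omega},
\]
which gives the first claim. For the second,
\[
C(\omega)-\frac98=\frac{\cos(\omega/2)}{\omega}\left(\frac{4\cos(\omega/2)}{5\omega}-\sin\frac\omega2\right).
\]
On $[1,\pi]$ both factors decrease and the first is nonnegative. The product is thus at most its positive value at $1$, which is below $0.196$. On $[\pi,4]$ we have $\cos^2(\omega/2)<1/4$, so the product is at most $1/(5\pi^2)+1/(2\pi)<0.18$. For $\omega\ge4$ it is at most $1/20+1/8$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:expected}]
We measure Hamiltonian queries in units of $\kappa/(2\gamma)$ and put $\omega=\beta/\gamma$. Use the first pair $(t_0,k)$ in Lemma~\ref{lem:ode} if $\beta=\gamma$ is promised, and the second pair otherwise. Fix a small $\delta>0$ and put $t_1=2/\delta$. We then choose $\omega_1\ge t_1/\delta$ large, an integer $J$ large, and $\gamma_0$ small, in this order and depending only on $\delta$.

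To \emph{rotate for time $t$}, apply $\lceil t/(2\gamma)\rceil$ iterations of $(2\proj\phi-I)R_\pi$. A \emph{weak test} has Kraus operators
\[
\tfrac12(R_\lambda+R_{-\lambda})=I-P+\cos\lambda\,P,\qquad
\tfrac12(R_\lambda-R_{-\lambda})=i\sin\lambda\,P,
\]
where $\cos\lambda=e^{-kt_1/J}$. It is an ideal circuit of size two followed by a measurement, and we call its second outcome a \emph{click}. We implement rotations by Proposition~\ref{prop:sharp} and weak tests by Proposition~\ref{prop:precise}, both with parameter $\delta^2/(J+1)$. As $\gamma\to0$, a rotation costs at most $(1+\delta^2)t+o(1)$ units and a weak test costs $o(1)$ units.

One attempt runs as follows.
\begin{enumerate}
\item Run algorithm (A) with overlap bound $\omega_1\gamma$ and both error parameters equal to $1/\omega_1$. If it succeeds, take its output as the candidate and go to step 3.
\item Prepare $\ket\phi$ and rotate for time $t_0$. Then, until a click occurs or $J$ rounds have passed, rotate for time $t_1/J$ and apply a weak test. Take the resulting state as the candidate.
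\item Apply the ground-state test to the candidate, implemented with error $\delta\eps/2$ by Proposition~\ref{prop:precise}. Output the state if the test accepts.
\end{enumerate}
We claim that steps 1 and 2 cost at most $c+\cO(\delta)$ units in expectation, and that the candidate has excited weight $\cO(\delta)$.

Step 1 costs $\cO((\omega_1^{-1}+\gamma)\log\omega_1)$ units, which is at most $\delta$ by the choice of $\omega_1$ and $\gamma_0$. For every overlap, its successful branch has excited weight at most $\omega_1^{-2}$. If $\omega\ge\omega_1$, step 2 is reached with probability at most $1/\omega_1$ and costs $\cO(t_1)$ units. The claim follows in this case.

Now let $1\le\omega\le\omega_1$, and consider step 2 with ideal gates. The state stays in the plane spanned by $(I-P)\ket\phi$ and $\ket{\psi_0}$. A rotation for time $t$ turns this plane through the angle $2\lceil t/(2\gamma)\rceil\arcsin(\omega\gamma)$, which tends to $\omega t$ as $\gamma\to0$. A weak test without a click multiplies the ground-state amplitude by $e^{-kt_1/J}$. By the Lie product formula, the amplitudes after $j$ rounds without a click are within $\cO_{t_1,\omega_1}(1/J)+o(1)$ of $(a,b)(jt_1/J)$, uniformly in $j\le J$ and $\omega$.

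The function $a^2+b^2$ is nonincreasing. For large $J$ and small $\gamma$, the expected total rotation time is therefore at most $C(\omega)+\delta$. The probability of no click is at most $C(\omega)/t_1+\delta\le2\delta$, and a click leaves exactly $\ket{\psi_0}$. The implementation changes the joint state of the outcomes and the system by at most $2\delta^2$ in trace distance. It thus changes the expected rotation time by at most $2\delta^2t_1=4\delta$. This proves the claim.

An attempt is therefore accepted with probability $1-\cO(\delta)\ge1/2$. Its accepted branch has unnormalized excited weight at most $(\delta\eps/2)^2$, so its conditional error is at most $\delta\eps$. Repeating independent attempts until acceptance gives
\[
\mathbb E[q_H]\le(c+\cO(\delta))\frac{\kappa}{2\gamma}+\cO\!\left(\kappa\log\frac1{\delta\eps}\right),\qquad
\mathbb E[q_I]=\cO_\delta(1/\gamma).
\]
Finally, with probability $(1-\delta)\eps$, skip the whole procedure and output a fixed state. The error is then at most $\eps$, and the cost is multiplied by $1-\eps+\delta\eps$. Take $\delta$ small in terms of $\eta$.
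\end{proof}

\section{Optimality of the query bounds}
\label{sec:lower}

Put $W(a):=\sin a\,Z+\cos a\,X$. For an operator $\Pi$ on the system, define
\[
U[\Pi]:=W(\tau-g)\otimes\Pi+W(\tau+g)\otimes(I-\Pi).
\]
If $\Pi$ is a rank-one orthogonal projector, then $U[\Pi]$ is a Hermitian unitary that block-encodes $x_-\Pi+x_+(I-\Pi)$, so the spectral promise holds. Since $\norm{W(\tau-g)-W(\tau+g)}=2/\kappa$,
\begin{equation}
\norm{U[\Pi]-U[\Pi']}=\frac2\kappa\norm{\Pi-\Pi'},\qquad
\sum_{t=1}^N\norm[\big]{(U[\proj t]-U[0])\xi}^2\le\frac4{\kappa^2}\norm\xi^2 .
\label{eq:differences}
\end{equation}
The same bounds hold for controlled calls.

We keep all measurement outcomes and random choices coherently. An algorithm with worst-case query bounds is made to report failure before exceeding them, so it can also be run outside the promise.

\subsection{Worst-case queries}

\subsubsection{Dependence on the overlap and the failure probability}

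\begin{lemma}
\label{lem:failure}
Let $0<e\le1/5$. Suppose that on every valid instance, with probability at least $1-e$, an algorithm reports success and its output passes the ground-state test. Suppose also that
\[
f_0:=1-\frac{(1+2Q_H/\kappa)^2}N\ge\frac12 ,
\]
and put $\Lambda_0:=\arccosh\sqrt{f_0/e}$. Then, for an absolute constant $C$,
\[
Q_H\ge(1-C\sqrt\gamma)\,\frac{\kappa\Lambda_0}{2\gamma},\qquad
Q_I\ge\frac{\Lambda_0}{\artanh\gamma}.
\]
\end{lemma}

\begin{proof}
\emph{Zero overlap.}
Take $U_I=I$. Let $\Psi_t$ and $\Psi_\varnothing$ be the unnormalized final states on the successful branch for the oracles $U[\proj t]$ and $U[0]$. Replace the queries one at a time, as in~\cite{BBBV97}. Minkowski's inequality and~\eqref{eq:differences} give
\[
\Bigl(\sum_{t=1}^N\norm{\Psi_t-\Psi_\varnothing}^2\Bigr)^{1/2}\le\frac{2Q_H}\kappa,
\qquad\text{hence}\qquad
\sum_{t=1}^N\norm[\big]{\proj t\Psi_t}^2\le\Bigl(1+\frac{2Q_H}\kappa\Bigr)^2 ,
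\]
where $\proj t$ acts on the output register. Fix $t\ge1$ with $1-\norm{\proj t\Psi_t}^2\ge f_0$.

\emph{Complex overlap.}
Following~\cite{SdW26}, we tilt the ground state toward the guiding state. Put $\psi_\theta=\sin\theta\ket0+\cos\theta\ket t$ and $P_\theta=\psi_\theta\psi_\theta^{\mathsf T}$, where we allow $\theta$ to be complex. Let $\Psi(\theta)$ be the final vector on the successful branch when every Hamiltonian query is replaced by $U[P_\theta]$. Define the trigonometric polynomial
\[
f(\theta):=1-\Psi(\bar\theta)^\dagger P_\theta\Psi(\theta).
\]
Then $f(0)\ge f_0$, and $0\le f\le e$ on the set $\mathcal V:=\{\theta\in\mathbb R:|\sin\theta|\ge\gamma\}$.

In the basis $(\ket t\pm i\ket0)/\sqrt2$, the matrix of $P_\theta$ has diagonal entries $1/2$ and off-diagonal entries $\exp(\pm2i\theta)/2$. For $|\operatorname{Im}\theta|=y$ we therefore have $\norm{P_\theta-P_{\operatorname{Re}\theta}}=(\exp(2y)-1)/2$. By~\eqref{eq:differences}, each query has norm at most $1+(\exp(2y)-1)/\kappa$. On these two lines,
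\[
|1-f(\theta)|\le\exp E(y),\qquad E(y):=2y+\frac{2Q_H}{\kappa}\bigl(\exp(2y)-1\bigr).
\]

\emph{Maximum principle.}
The function $u(\theta):=G(2f(\theta)/e-1)$ is continuous, subharmonic, and $2\pi$-periodic. It vanishes on $\mathcal V$ and is at most $\log(11/e)+E(y)$ on the two lines. The function $v(\theta):=G(\cos\theta/\sqrt{1-\gamma^2})$ vanishes on $\mathcal V$ and is harmonic elsewhere. By Section~\ref{sec:green}, it is at least $y$ on the two lines, and $v(0)=\artanh\gamma$.

Apply the maximum principle on the cylinder $\{|\operatorname{Im}\theta|<y\}/2\pi\mathbb Z$ with $\mathcal V$ removed. It gives $u\le(\log(11/e)+E(y))\,v/y$. Since $u(0)=2\arccosh\sqrt{f(0)/e}$, we obtain
\begin{equation}
2\Lambda_0\le\frac{\artanh\gamma}{y}\left(\log\frac{11}e+E(y)\right).
\label{eq:majorant}
\end{equation}
Take $y=\sqrt\gamma$. Because $f_0/e\ge1/(2e)\ge5/2$, we have $\log(11/e)+2y=\cO(\Lambda_0)$. Hence~\eqref{eq:majorant} reads
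\[
2\Lambda_0\le\cO(\sqrt\gamma)\,\Lambda_0+(1+\cO(\sqrt\gamma))\,\frac{4\gamma Q_H}\kappa ,
\]
which is the bound on $Q_H$.

\emph{State-preparation queries.}
As in~\cite{CGWZ26}, fix $U_H=U[\proj t]$, and let $U_I$ be the rotation through $\theta$ in the plane of $\ket0$ and $\ket t$. The failure probability is again a trigonometric polynomial that is at least $f_0$ at zero and lies in $[0,e]$ on $\mathcal V$. Each call to $U_I^{\pm1}$ has norm $\exp|\operatorname{Im}\theta|$. So~\eqref{eq:majorant} holds with $E(y)=2Q_Iy$. Let $y\to\infty$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:worst}]
We may assume $Q_H\le Q_*$. By~\eqref{eq:Lambda}, $1+2Q_H/\kappa\le2\log(1/\eps)/\gamma$, so $f_0\ge1-\eta$. Apply Lemma~\ref{lem:failure} with $e=\eps$. The derivative bound after~\eqref{eq:Lambda} gives $\Lambda_0\ge\Lambda-0.8\eta\ge(1-\eta/2)\Lambda$. Choose $\gamma_0$ with $C\sqrt{\gamma_0}\le\eta/2$.
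\end{proof}

\subsubsection{Dependence on the precision}

The next lemma extends the precision bound of~\cite{CGWZ26}, which builds on~\cite{MdW26}, to all thresholds in~\eqref{eq:ranges}.

\begin{lemma}
\label{lem:precision}
For every $N\ge1$, every $(1/10,\eps)$-algorithm has $Q_H=\Omega(\kappa\log(1/\eps))$.
\end{lemma}

\begin{proof}
Take $\ket\phi=(\ket0+\ket1)/\sqrt2$ and
\[
U_H=W(\tau-\omega)\otimes\proj0+W(\tau+\omega)\otimes\proj1+W(\tau+g)\otimes(I-\proj0-\proj1).
\]
By~\eqref{eq:edges}, the instance is valid with ground state $\ket0$ for $\omega\in[g,3g/2]$. It is valid with ground state $\ket1$ for $\omega=-g$. Let $p(\omega)$ be the probability that the algorithm succeeds and a measurement of its output gives $1$. Then $0\le p\le\eps$ on $[g,3g/2]$, and $p(-g)\ge0.81$. Since $\norm{W(a)}=\exp|\operatorname{Im}a|$, the analytic continuation of $p$ satisfies $\log|p(\omega)|\le2Q_H|\operatorname{Im}\omega|$.

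Write $\omega=g(5+w)/4$. On the ellipse $G(w)=6$, we have $|\operatorname{Im}w|\le\sinh6<202$, so $\log|p|\le101gQ_H$. The maximum principle between $[-1,1]$ and this ellipse gives
\[
\log|p|\le\Bigl(1-\frac{G(w)}6\Bigr)\log\eps+\frac{G(w)}6\,101gQ_H .
\]
The point $\omega=-g$ corresponds to $w=-9$, and $G(-9)<3$. Hence $51gQ_H\ge\frac12\log(1/\eps)+\log0.81\ge0.4\log(1/\eps)$. Finally, $g\le2/\kappa$.
\end{proof}

\begin{proof}[Proof of the converse in Theorem~\ref{thm:region}]
Lemma~\ref{lem:precision} gives $Q_H=\Omega(\kappa\log(1/\eps))$, and in particular $Q_H=\Omega(\kappa)$. If $f_0<1/2$, then $1+2Q_H/\kappa>\sqrt{N/2}$. Thus $Q_H=\Omega(\kappa\sqrt N)$, which gives the bound in (B).

Otherwise Lemma~\ref{lem:failure} applies with $e=2\zeta$, and $\Lambda_0=\Omega(\log(1/\zeta))$. It gives the bound on $Q_I$ in (A). It also gives $Q_H=\Omega(\kappa\gamma^{-1}\log(1/\zeta))$ when $C\sqrt\gamma\le1/2$. For larger $\gamma$, the same bound follows from Lemma~\ref{lem:precision}, since $1/\gamma=\cO(1)$ and $\eps\le\zeta$.
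\end{proof}

\subsection{Expected queries}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:expected}]
Put $n=\lfloor\gamma^{-2}\rfloor$. For $1\le t\le n$, take $U_H=U[\proj t]$ and one fixed $U_I$ with
\[
\ket\phi=\sqrt{1-n\gamma^2}\,\ket0+\gamma\sum_{j=1}^n\ket j .
\]
Each of these instances has $\beta=\gamma$. Between Hamiltonian queries, the algorithm applies an isometry that is independent of $t$ and splits the state into a halted part and a running part.

Let $\psi_t$ be the current running part on instance $t$, and put $\Psi=n^{-1/2}\sum_t\ket t\otimes\psi_t$. Let $\Pi$ project the new first register onto its uniform superposition. Define
\[
A=\norm{\Pi\Psi}^2,\qquad B=\norm{(I-\Pi)\Psi}^2,\qquad \vartheta=\arctan\sqrt{B/A}\in[0,\pi/2],
\]
and the potential
\[
V(A,B):=(A+B)\,v(\vartheta),\qquad
v(\vartheta):=\begin{cases}c_*-\vartheta,&\vartheta\le\pi/4,\\ \cos^2\vartheta,&\vartheta\ge\pi/4.\end{cases}
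\]
The function $v$ is continuously differentiable, with $-1\le v'\le0$. Initially $V=c_*$. The algorithm halts with probability one, so $V$ tends to zero.

\emph{Queries.}
A query acts on $\Psi$ by a unitary $O$. By~\eqref{eq:differences}, $\norm{(I-\Pi)O\Pi}\le2/(\kappa\sqrt n)=:\sin\chi$. If $A>0$, the angle between $O\Psi$ and $O\Pi\Psi$ is $\vartheta$, and the angle between $O\Pi\Psi$ and the range of $\Pi$ is at most $\chi$. So a query increases $\vartheta$ by at most $\chi$, which is also true when $A=0$. It therefore decreases $V$ by at most $\chi(A+B)$. The sum of $A+B$ over all queries equals $\bar q$, the average of $\mathbb E[q_H]$ over the $n$ instances.

\emph{Halting.}
Removing a halted part $\Psi_{\rm h}$ decreases $A$ by $\norm{\Pi\Psi_{\rm h}}^2$ and does not increase $B$. For $\vartheta\ge\pi/4$ we have $V=A$. For $0<\vartheta\le\pi/4$,
\[
\frac{\partial V}{\partial A}=c_*-\vartheta+\frac{\tan\vartheta}2\le c_*,\qquad
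\frac{\partial V}{\partial B}=c_*-\vartheta-\frac{\cot\vartheta}2\le0 .
\]
The second inequality holds because its left side is increasing and vanishes at $\pi/4$. Thus halting decreases $V$ by at most $c_*\norm{\Pi\Psi_{\rm h}}^2$.

\emph{Final state.}
Let $\Psi_{\rm f}$ be the direct sum of all halted parts. Adding up the decreases gives
\[
c_*\le\chi\bar q+c_*\norm{\Pi\Psi_{\rm f}}^2 .
\]
Let $\Theta=\sum_t\proj t\otimes\proj t$, with the second factor on the output register. Correctness gives $\norm{(I-\Theta)\Psi_{\rm f}}^2\le\eps$. Also $\norm{\Pi\Theta}^2=\norm{\Pi\Theta\Pi}\le1/n$. Therefore $\norm{\Pi\Psi_{\rm f}}\le\sqrt\eps+n^{-1/2}$, and
\[
\bar q\ge c_*\,\frac{1-(\sqrt\eps+n^{-1/2})^2}{\arcsin\bigl(2/(\kappa\sqrt n)\bigr)}
\ge(1-\cO(\gamma))\,c_*(1-\eps)\frac\kappa{2\gamma}.\qedhere
\]
\end{proof}

\section*{Statement on AI use}

This manuscript, including its proofs, was written by a language model. No claim in it rests on numerical experiments.

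\end{document}
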